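\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\erfc}{\operatorname{erfc}}

\title{\bf\Large Optimal decay and asymptotic profiles for large solutions of a viscous Boussinesq system in a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large time behavior of weak solutions of the viscous Boussinesq system in $\R^n_+$, $n\ge3$, for data of any size. If the initial temperature has a finite vertical moment, then in $L^2$ the temperature decays like $t^{-(n+2)/4}$, and the velocity differs from the Stokes flow by $O(t^{-(n-2)/4})$. This removes the smallness condition and the loss of $t^\epsilon$ from a theorem of Han and Schonbek. We find the self-similar profiles and show that both rates are attained whenever the initial temperature is nonzero and has one sign. The result fails for $n=2$, where arbitrarily small data produce unbounded kinetic energy. The main tool is a lower bound for the heat lost through the wall that uses only the $L^2$ norm of the velocity. It also removes the smallness condition from a theorem of Brandolese and Schonbek in $\R^3$.
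\end{abstract}

\noindent{\small Mathematics Subject Classification: 35Q35, 35B40, 76D05.}

\section{Introduction and main results}

A viscous incompressible fluid fills a half space, is driven by buoyancy, and exchanges heat with a wall held at the ambient temperature. In the Boussinesq approximation, with all physical constants equal to one, its velocity $u$, pressure $p$ and temperature $\theta$ solve
\begin{equation}\label{B}
\left\{\begin{array}{ll}
\partial_t\theta-\Delta\theta+u\cdot\nabla\theta=0&\text{in }\R^n_+\times(0,\infty),\\
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=\theta e_n,\quad\nabla\cdot u=0&\text{in }\R^n_+\times(0,\infty),\\
u=0,\quad\theta=0&\text{on }\partial\R^n_+\times(0,\infty),\\
u(\cdot,0)=a,\quad\theta(\cdot,0)=b&\text{in }\R^n_+.
\end{array}\right.
\end{equation}
Here $\R^n_+=\{x=(x',x_n):x_n>0\}$ and $e_n=(0,\dots,0,1)$.

For $b=0$ these are the Navier--Stokes equations. The $L^2$ decay of their weak solutions is due to Schonbek \cite{Sc} and Wiegner \cite{Wi} in the whole space, and to Borchers and Miyakawa \cite{BM} in the half space; see \cite{FM} for profiles. For the Boussinesq system in $\R^3$, Brandolese and Schonbek \cite{BrS} showed that the kinetic energy can grow if $\int b\neq0$, and that it decays if $\int b=0$ and $b$ is localized and small in $L^1$. They asked whether this smallness can be dropped. Related results are in \cite{BrM,We} and, for exterior domains, in \cite{Han}.

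The closest earlier result is Theorem 1.1 of Han and Schonbek \cite{HS}. For $n\ge3$, $a\in L^2_\sigma$ and $b\in L^1\cap L^2$, it gives a weak solution of \eqref{B} with $\|\theta(t)\|_2=O(t^{-n/4})$, and with $\|u(t)\|_2=O(t^{1/4})$, $O(\log t)$, $O(1)$ for $n=3$, $n=4$, $n\ge5$ respectively. If also $x_nb\in L^1$, $a\in L^{n/(n-1)}$ and, when $n=3$, $\|b\|_1$ is small, it gives
\begin{equation}\label{HS}
\|\theta(t)\|_2\le C(1+t)^{-\frac{n+2}4},\qquad\|u(t)\|_2\le C_\epsilon(1+t)^{-\frac{n-2}4+\epsilon}\quad(\epsilon>0).
\end{equation}
Remarks 1.2 and 1.3 of \cite{HS} leave open whether the growth bounds for $u$ are optimal and whether one can take $\epsilon=0$. The latter is proved there for small strong solutions. We know of no later improvement for weak solutions.

Our results hold for \emph{admissible} weak solutions (Definition \ref{def}). These exist for all data in $L^2_\sigma\times L^2$, and they include every weak solution that satisfies the strong energy inequality. The Stokes operator is denoted by $A$ and the Helmholtz projection by $P$.

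\begin{theorem}\label{T1}
Let $n\ge3$, $0\le\gamma\le1$, $a\in L^2_\sigma$, $b\in L^2$ and $x_n^\gamma b\in L^1$. Every admissible weak solution of \eqref{B} satisfies, for $t>0$,
\begin{align}
\|\theta(t)\|_q&\le Ct^{-\frac\gamma2-\frac n2(1-\frac1q)},\qquad1\le q\le\infty,\label{th}\\
\|u(t)-e^{-tA}a\|_2&\le C(1+t)^{1-\frac n4-\frac\gamma2}.\label{vel}
\end{align}
The constant depends only on $n$, $\gamma$, $\|a\|_2$, $\|b\|_2$ and $\|x_n^\gamma b\|_1$. If $\gamma<1$, both bounds improve from $O$ to $o$ as $t\to\infty$.
\end{theorem}

\begin{remark}
For $\gamma=1$ and $a\in L^{n/(n-1)}$ we get \eqref{HS} with $\epsilon=0$, without smallness and without assuming $b\in L^1$. For $\gamma=0$ we get $\|u(t)\|_2=o(t^{1/4})$ if $n=3$, and $\|u(t)\|_2\to0$ if $n\ge4$.
\end{remark}

To describe the leading terms for $\gamma=1$, let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and
\[
\Theta(x,t)=\frac{x_n}{t}G_t(x),\qquad U(t)=\int_0^te^{-(t-s)A}P(\Theta(s)e_n)\,ds .
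\]
We shall see that $U(x,t)=t^{-(n-1)/2}U(x/\sqrt t,1)$ and $0<\|U(1)\|_2<\infty$.

\begin{theorem}\label{T2}
In Theorem \ref{T1} let $\gamma=1$. Then $m=\lim_{t\to\infty}\int x_n\theta(t)\,dx$ exists, and as $t\to\infty$
\begin{align}
\|\theta(t)-m\Theta(t)\|_q&=o\big(t^{-\frac12-\frac n2(1-\frac1q)}\big),\qquad1\le q<\infty,\label{pth}\\
\|u(t)-e^{-tA}a-mU(t)\|_2&=o\big(t^{-\frac{n-2}4}\big).\label{pu}
\end{align}
If also $a\in L^{n/(n-1)}$, then $t^{(n-2)/4}\|u(t)\|_2\to|m|\,\|U(1)\|_2$. Moreover, $m\ne0$ if $b\not\equiv0$ and either
\begin{itemize}
\item[(i)] $b$ does not change sign, or
\item[(ii)] $\int x_nb\,dx\ge\frac12\|a\|_2^2$.
\end{itemize}
\end{theorem}

\begin{remark}
Case (ii) includes $a=0$, $\int x_nb\,dx=0$. For such data the linearized system has no term of the order of $\Theta$; the nonlinearity creates one. We do not study the next order when $m=0$.
\end{remark}

The moment condition is necessary for data of one sign, and the exponents for $\gamma<1$ cannot be improved.

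\begin{theorem}\label{T3}
Let $n\ge3$.
\begin{itemize}
\item[(a)] Let $a\in L^2_\sigma$ and $0\le b\in L^2$. If an admissible solution satisfies $\|\theta(t)\|_2=O(t^{-(n+2)/4})$, then $x_nb\in L^1$.
\item[(b)] Let $0\le\gamma<\kappa<1$. There is $b\in L^2$ with $x_n^\gamma b\in L^1$ such that every admissible solution with $a=0$ satisfies
\[
\limsup_{t\to\infty}t^{\frac n4+\frac\kappa2}\|\theta(t)\|_2>0,\qquad\limsup_{t\to\infty}t^{\frac n4+\frac\kappa2-1}\|u(t)\|_2>0 .
\]
\end{itemize}
\end{theorem}

For $n=2$ and $\gamma=1$, estimate \eqref{vel} would say that $u$ is bounded in $L^2$. This is false even for $a=0$ and arbitrarily small $b\in C_0^\infty$, so the range $n\ge3$ is sharp too.

\begin{theorem}\label{T4}
Let $n=2$, $a\in L^2_\sigma$, $0\le b\in L^2$, $(1+|x|^2)b\in L^1$ and $\int x_2b\,dx>\frac12\|a\|_2^2$. Then the weak solution of \eqref{B} satisfies $\sup_{t>0}\|u(t)\|_2=\infty$.
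\end{theorem}

We do not obtain a growth rate in Theorem \ref{T4}. Our last result answers the question of \cite{BrS} for admissible solutions.

\begin{theorem}\label{T5}
Consider the Boussinesq system in $\R^3$, with $a\in L^2_\sigma$, $b\in L^2$, $(1+|x|)b\in L^1$ and $\int b\,dx=0$. Every admissible weak solution satisfies
\[
\|\theta(t)\|_2\le C(1+t)^{-5/4},\qquad\|u(t)-e^{t\Delta}a\|_2\le C(1+t)^{-1/4}.
\]
\end{theorem}

The main difficulty is in dimension three. There $\|b\|_1$ is invariant under the scaling of \eqref{B}, so perturbative arguments need it to be small. We show that $\|\theta(t)\|_1$ becomes small by itself: as long as it exceeds a given $\epsilon$, a definite amount of heat leaves through the wall between the times $T$ and $2T$. This follows from Lemma \ref{key}, which needs no regularity of $u$. The idea of estimating the logarithm of a solution goes back to Nash \cite{Na}, and the lemma is an analytic form of the entropy bound behind Girsanov's formula and Fleming's logarithmic transformation \cite{Fl}. For the velocity we use Fourier splitting \cite{Sc} in the spectral form of \cite{BM}, applied as in \cite{Wi} to the difference from a linear flow. Theorem \ref{T4} rests on the balance of potential and kinetic energy, which was used in \cite{KPY} to prove growth in the absence of thermal diffusion.

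\subsection{Notation and definitions}

Spaces and spatial integrals are over $\R^n_+$ unless stated otherwise. We write $\|\cdot\|_q$ for the $L^q$ norm and $(\cdot,\cdot)$ for the $L^2$ pairing. The spaces $L^q_\sigma$ and $H^1_{0,\sigma}$ are the closures in $L^q$ and $H^1$ of $C^\infty_{0,\sigma}$, the divergence free fields in $C_0^\infty$.

A \emph{weak solution} is a pair $(u,\theta)$, weakly continuous from $[0,\infty)$ to $L^2_\sigma\times L^2$ and in $L^2(0,T;H^1_{0,\sigma}\times H^1_0)$ for all $T$, that takes the data $(a,b)$ and satisfies the equations against test functions with values in $C^\infty_{0,\sigma}\times C_0^\infty$. The energy inequality from time $s$ is
\begin{equation}\label{EI}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\,d\tau\le\|u(s)\|_2^2+2\int_s^t(\theta,u_n)\,d\tau\qquad\text{for all }t\ge s.
\end{equation}

Recall the usual construction of weak solutions (cf.\ \cite{BM,So}). Replace $u\cdot\nabla$ in both equations by $w_j\cdot\nabla$, where $w_j=(I+A/j)^{-n}u_j$. This field is bounded, and $\|w_j\|_2\le\|u_j\|_2$. The regularized system has a global solution $(u_j,\theta_j)$ that satisfies the energy equalities. Along a subsequence, $(u_j,\theta_j)(t)$ converges weakly in $L^2$ for every $t$ to a weak solution $(u,\theta)(t)$, and $w_j\to u$ in $L^2_{\rm loc}$ of space-time.

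\begin{definition}\label{def}
A weak solution is \emph{admissible} if it satisfies \eqref{EI} for $s=0$ and for almost all $s>0$, or if it is a limit of regularized solutions as above. In the first case we set $u_j=w_j=u$ and $\theta_j=\theta$ for all $j$.
\end{definition}

\section{Decay rates for the weak solutions}

The Dirichlet heat semigroup is $E(t)f(x)=\int K_t(x,y)f(y)\,dy$, where
\[
K_t(x,y)=G_t(x'-y',x_n-y_n)-G_t(x'-y',x_n+y_n).
\]
We put $E(t)\dv F=-\int\nabla_yK_t(\cdot,y)\cdot F(y)\,dy$. Since $E(t)1=1-\erfc(x_n/2\sqrt t)$,
\begin{equation}\label{heat}
\|E(t)f\|_1\le\int\min\Big(1,\frac{x_n}{\sqrt t}\Big)|f|\,dx,\qquad\|E(t)\dv F\|_1\le Ct^{-1/2}\|F\|_1 .
\end{equation}

\begin{lemma}[\cite{BM,DHP,FM}]\label{stokes}
Let $1<r<\infty$, $r\le q\le\infty$ and $k=0,1$. Then
\[
\|\nabla^ke^{-tA}Pf\|_q\le Ct^{-\frac k2-\frac n2(\frac1r-\frac1q)}\|f\|_r .
\]
By duality, $\|e^{-tA}Pf\|_2\le Ct^{-n/4}\|f\|_1$ for $f\in L^1\cap L^2$.
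\end{lemma}

We first treat the temperature equation as a linear problem. Let $n\ge2$, let $w\in L^\infty_{\rm loc}([0,\infty);L^2_\sigma)$, and consider
\begin{equation}\label{lin}
\partial_t\theta-\Delta\theta+w\cdot\nabla\theta=0\quad(t>s),\qquad\theta|_{x_n=0}=0,\qquad\theta(s)=f\in L^2 .
\end{equation}
Uniqueness for such drifts is known; see \cite{BCC} for the periodic case. We include a proof because we need the stability estimate.

\begin{lemma}\label{linear}
Problem \eqref{lin} has exactly one weakly $L^2$-continuous solution $\theta(t)=S(t,s)f$ in $L^2_{\rm loc}([s,\infty);H^1_0)$. The operator $S(t,s)$ preserves positivity and does not increase $L^q$ norms. For $1\le r\le q\le\infty$,
\begin{gather}
\|S(t,s)f\|_q\le C_n(t-s)^{-\frac n2(\frac1r-\frac1q)}\|f\|_r,\label{nash}\\
\|\theta(t)-E(t-s)f\|_1\le C_n\int_s^t(t-\tau)^{-1/2}\|w\|_2\|\theta\|_2\,d\tau .\label{duh}
\end{gather}
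If $\tilde S$ belongs to another drift $\tilde w$, then
\begin{equation}\label{stab}
\|\theta(t)-\tilde S(t,s)f\|_1\le\int_s^t\!\!\int|w-\tilde w|\,|\nabla\theta|\,dx\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Call a drift smooth if it is $C^\infty$, divergence free and compactly supported in $\R^n_+$. For smooth drifts the problem is classical. Positivity and contraction follow from the maximum principle and duality, and \eqref{nash} follows from Nash's argument \cite{Na}, in which the drift drops out.

Let $\theta$ be any solution of \eqref{lin} and let $\tilde w$ be smooth. Given $\chi\in C_0^\infty$, solve
\begin{equation}\label{dual}
\partial_\tau\phi+\Delta\phi+\tilde w\cdot\nabla\phi=0\quad(\tau<t),\qquad\phi|_{x_n=0}=0,\qquad\phi(t)=\chi .
\end{equation}
Then $|\phi|\le\|\chi\|_\infty$. As $w\cdot\nabla\theta$ is integrable, we may test \eqref{lin} with $\phi$ and obtain
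\[
(\theta(t)-\tilde S(t,s)f,\chi)=\int_s^t((\tilde w-w)\cdot\nabla\theta,\phi)\,d\tau .
\]
This gives \eqref{stab} for smooth $\tilde w$. Now let smooth drifts tend to $w$ in $L^2(s,T;L^2)$. By the energy estimate their solutions have a weak limit, which solves \eqref{lin}. By \eqref{stab}, their differences from any solution tend to zero in $L^1$. This proves existence and uniqueness, and positivity, contraction, \eqref{nash} and \eqref{stab} pass to the limit. Finally, testing with $E(t-\tau)\chi$ gives
\begin{equation}\label{duhamel}
\theta(t)=E(t-s)f-\int_s^tE(t-\tau)\dv(w\theta)\,d\tau,
\end{equation}
and \eqref{duh} follows from \eqref{heat}.
\end{proof}

The next lemma is the main tool. It bounds the solution from below in terms of the heat flow.

\begin{lemma}\label{key}
Let $s<T$, $0\le f\in L^1\cap L^\infty$, $c\ge0$ and $\chi\in L^\infty$ with $c+\chi\ge0$. Put $\psi(t)=c+E(T-t)\chi$, $g(t)=E(t-s)f$ and
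\[
I=\int f\psi(s)\,dx,\qquad D=\int_s^T\!\!\int\psi\Big(\frac14|w|^2g+|w|\,|\nabla g|\Big)dx\,dt .
\]
If $I>0$, then
\begin{equation}\label{keyineq}
c\int f\,dx+\int\chi\,S(T,s)f\,dx\ \ge\ Ie^{-D/I}.
\end{equation}
If $\psi\le1$, then $D\le\frac14W^2\|f\|_\infty+W\|f\|_2$, where $W^2=\int_s^T\|w\|_2^2\,dt$.
\end{lemma}

\begin{proof}
The last claim follows from $g\le\|f\|_\infty$ and $\int_s^T\|\nabla g\|_2^2\,dt\le\|f\|_2^2$.

By \eqref{stab}, both sides of \eqref{keyineq} are continuous in $w\in L^2(s,T;L^2)$, so we may take $w$ smooth. We may also replace $c$ by $c+1/k$ and approximate $\chi$, boundedly and almost everywhere, by functions in $C_0^\infty$ that are at least $-c$. Hence we may assume $c>0$, $\chi\in C_0^\infty$ and $\inf(c+\chi)>0$.

Let $\phi$ solve \eqref{dual} with drift $w$ and final time $T$, and put $\Psi=c+\phi$. The left side of \eqref{keyineq} equals $\int f\Psi(s)\,dx$. Both $\Psi$ and $\psi$ are smooth and lie between two positive constants. The function $\ell=\log(\Psi/\psi)$ vanishes on the wall and at $t=T$, and it decays rapidly in $x$ with its derivatives. Subtracting the equations for $\log\Psi$ and $\log\psi$, we find
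\[
\partial_t\ell+\Delta\ell+2\nabla\log\psi\cdot\nabla\ell+|\nabla\ell|^2+w\cdot\nabla\ell+w\cdot\nabla\log\psi=0 .
\]
Since $(\partial_t+\Delta)\psi=0$, this gives
\[
(\partial_t+\Delta)(\psi\ell)=-\psi\big(|\nabla\ell|^2+w\cdot\nabla\ell\big)-w\cdot\nabla\psi\le\tfrac14\psi|w|^2-w\cdot\nabla\psi .
\]
Multiply by $g$ and integrate. Both $g$ and $\psi\ell$ vanish on the wall and $\nabla\cdot w=0$, so
\[
\frac d{dt}\int g\psi\ell\,dx\le\int\psi\Big(\frac14|w|^2g+w\cdot\nabla g\Big)dx .
\]
Therefore $\int f\psi(s)\ell(s)\,dx\ge-D$. Jensen's inequality for the probability measure $I^{-1}f\psi(s)\,dx$ yields
\[
\int f\Psi(s)\,dx=\int f\psi(s)e^{\ell(s)}dx\ge Ie^{-D/I}.\qedhere
\]
\end{proof}

From now on $(u,\theta)$ is an admissible solution and $S$ belongs to the drift $u$, so that $\theta(t)=S(t,0)b$. The functions $|w_j-u|$ tend to zero weakly in $L^2(0,T;L^2)$. By \eqref{stab}, $\theta_j-\theta\to0$ in $L^1$, locally uniformly in $t$. By the $L^\infty$ bound in \eqref{nash}, the convergence also holds in $L^2$ for each $t$. Passing to the limit in the energy inequality for $u_j$, we see that $u$ satisfies \eqref{EI} with $s=0$, and that
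\begin{equation}\label{ubound}
\|u(t)\|_2\le e(t):=\limsup_{j\to\infty}\|u_j(t)\|_2\le\|a\|_2+\int_0^t\|\theta\|_2\,ds .
\end{equation}

We shall test \eqref{duhamel} with $\zeta_L=\min(x_n,L)$. The function $E(t)\zeta_L$ depends only on $x_n$, and
\[
0\le E(t)\zeta_L\le\zeta_L,\qquad0\le\partial_nE(t)\zeta_L\le1 .
\]
As $L\to\infty$, $E(t)\zeta_L\to x_n$ and $\partial_nE(t)\zeta_L\to1$ pointwise. For $f\in L^2$ with $\zeta_Lf\in L^1$ we get
\begin{equation}\label{zeta}
\int\zeta_LS(t,0)f\,dx=\int fE(t)\zeta_L\,dx+\int_0^t\!\!\int(S(s,0)f)\,u_n\,\partial_nE(t-s)\zeta_L\,dx\,ds .
\end{equation}

Next we check the properties of $U$. We have $\|\Theta(s)\|_1=(\pi s)^{-1/2}$, and $\Theta$ is smooth in $s>0$ with values in every $L^r$. Apply Lemma \ref{stokes} to the integral defining $U(t)$, using the $L^1$ norm of $\Theta$ on $(0,t/2)$ and its $L^2$, $L^n$ and $L^{2n}$ norms on $(t/2,t)$. This shows that $U\in C^1((0,\infty);H^1_{0,\sigma}\cap L^n)$ and that $U(t)$ and $\nabla U(t)$ are bounded. By scaling $U$ is self-similar, so
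\[
\|U(t)\|_2=t^{-\frac{n-2}4}\|U(1)\|_2,\qquad\|\nabla U(t)\|_\infty=Ct^{-n/2}.
\]
If $U$ vanished, $\Theta e_n$ would be a gradient and $\Theta$ would not depend on $x'$. Hence $U(1)\ne0$.

\begin{lemma}\label{split}
Let $n\ge3$, $\mu\in\R$ and $z(t)=e^{-tA}a+\mu U(t)$. Suppose that $\theta\in L^1_{\rm loc}([0,\infty);L^1)$. Put $\vartheta=\theta-\mu\Theta$ and
\[
h(t)=t\|\vartheta(t)\|_2+t^{-\frac n4}\int_0^t\|\vartheta\|_1\,ds+t^{-\frac{n-2}4}e(t)+t^{-\frac{n+2}4}\int_0^te(s)^2ds .
\]
Then for $t\ge2$, with $C=C(n,\mu,\|a\|_2,\|b\|_2)$,
\begin{equation}\label{splitineq}
\|u(t)-z(t)\|_2^2\le\limsup_{j\to\infty}\|u_j(t)-z(t)\|_2^2\le Ct^{1-2n}\Big(1+\int_1^ts^{2n-2}h(s)^2ds\Big).
\end{equation}
In particular, if $\sigma\le\frac{n-2}4$ and $h(t)$ is $O(t^{-\sigma})$ or $o(t^{-\sigma})$, then the right side is $O(t^{-2\sigma})$ or $o(t^{-2\sigma})$ respectively.
\end{lemma}

\begin{proof}
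Put $v=u_j-z$ and $\vartheta_j=\theta_j-\mu\Theta$. Let $h_j$ be defined like $h$, with $\vartheta_j$ and $\|u_j\|_2$ in place of $\vartheta$ and $e$. The equation for $u_j$ may be tested with $C^1$ functions of time with values in $H^1_{0,\sigma}\cap L^n$. Indeed, $C^\infty_{0,\sigma}$ is dense in this space: cut off using Bogovski\u\i's operator, translate away from the wall, and mollify.

\medskip\noindent{\bf Low frequencies.} For $\varphi\in L^2_\sigma$, test on $(0,t)$ with $\varphi_s=e^{-(2t-s)A}\varphi$. This gives
\[
(e^{-tA}v(t),\varphi)=\int_0^t\big[(\vartheta_je_n,\varphi_s)+(w_j\cdot\nabla\varphi_s,u_j)\big]ds .
\]
By Lemma \ref{stokes}, $\|\varphi_s\|_\infty\le Ct^{-n/4}\|\varphi\|_2$ and $\|\nabla\varphi_s\|_\infty\le Ct^{-(n+2)/4}\|\varphi\|_2$. Hence $\|e^{-tA}v(t)\|_2\le Ch_j(t)$. For all $\lambda\ge0$ we have $\lambda\ge\frac nt(1-e^{2n-2t\lambda})$. The spectral theorem therefore gives
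\begin{equation}\label{low}
\|\nabla v(t)\|_2^2=\|A^{1/2}v(t)\|_2^2\ge\frac nt\|v(t)\|_2^2-\frac Cth_j(t)^2 .
\end{equation}

\noindent{\bf Energy of the difference.} Combine \eqref{EI} for $u_j$, the energy equality for $z$, and the equation for $u_j$ tested with $z$. Since $(w_j\cdot\nabla u_j,z)=-(w_j\cdot\nabla z,v)$, we obtain for almost all $s\ge1$ and all $t>s$
\[
\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\,d\tau\le\|v(s)\|_2^2+2\int_s^t\big[(\vartheta_je_n,v)-(w_j\cdot\nabla z,v)\big]d\tau .
\]
For $\tau\ge1$ we have $\|\nabla z(\tau)\|_\infty\le C\tau^{-(n+2)/4}$. So twice the last integrand is at most
\[
C\tau^{-1}h_j\|v\|_2\le\tau^{-1}\|v\|_2^2+C\tau^{-1}h_j^2 .
\]
Together with \eqref{low}, this gives
\[
\frac d{dt}\big(t^{2n-1}\|v\|_2^2\big)\le Ct^{2n-2}h_j^2
\]
in the sense of distributions on $(1,\infty)$. Integrate from a suitable time in $(1,2)$, where $\|v\|_2\le C$. The result holds for almost all $t\ge2$, and then for all $t\geq 2$ by weak continuity. The $h_j$ are locally uniformly bounded on $[1,\infty)$ and $\limsup_jh_j\le h$. Fatou's lemma now gives \eqref{splitineq}.
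\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Let $\rho(t)=S(t,0)|b|$ and $M(t)=\|\rho(t)\|_1$. Then $|\theta|\le\rho$ and $\|\rho\|_2\le\|b\|_2$. By \eqref{heat}, \eqref{duh} and \eqref{ubound}, $M(t)\le Ct^{-\gamma/2}$ for $t\le2$. The function $M$ is nonincreasing, and \eqref{nash} gives
\begin{equation}\label{rhoq}
\|\rho(t)\|_q\le Ct^{-\frac n2(1-\frac1q)}M(t/2).
\end{equation}
In particular,
\begin{equation}\label{first}
\|\rho(t)\|_2\le C(1+t)^{-n/4},\qquad\|u(t)\|_2\le C(1+t)^{1/4}.
\end{equation}
We first show that
\begin{equation}\label{eta}
\eta(t):=t^{-1/4}\|u(t)\|_2\longrightarrow0\quad\text{as }t\to\infty .
\end{equation}

\noindent{\bf Case $n\ge4$.} Here \eqref{ubound} and \eqref{first} give $\|u(t)\|_2\le C\log(2+t)$.

\medskip\noindent{\bf Case $n=3$.} By \eqref{ubound} and \eqref{rhoq} it suffices to show that $M(t)\to0$. Fix $\epsilon>0$ and let $T,R\ge1$. By \eqref{first}, $\int_0^T\|u\|_2\|\rho\|_2\,ds\le C\sqrt T$. So \eqref{zeta} with $L=R\sqrt T$ gives
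\[
\int_{x_3>R\sqrt T}\rho(T)\,dx\le\int\min\Big(1,\frac{x_3}R\Big)|b|\,dx+\frac CR .
\]
Choose $R$, independent of $T$, so that the right side is at most $\epsilon/2$.

Suppose that $M(T)>\epsilon$. Apply Lemma \ref{key} on $[T,2T]$ with $f=\rho(T)$, $c=1$ and $\chi=-1$. The left side of \eqref{keyineq} is $M(T)-M(2T)$. Also $0\le\psi\le1$, and
\[
I=\int\rho(T)\erfc\Big(\frac{x_3}{2\sqrt T}\Big)dx\ge I_\epsilon:=\frac\epsilon2\erfc\Big(\frac R2\Big).
\]
By \eqref{rhoq} and \eqref{first},
\begin{equation}\label{scale}
\|f\|_\infty\le CT^{-3/2},\qquad\|f\|_2\le CT^{-3/4},\qquad W^2\le CT^{3/2}.
\end{equation}
Hence $D\le C_1$, with $C_1$ independent of $T$, and
\[
M(T)-M(2T)\ge\delta:=I_\epsilon e^{-C_1/I_\epsilon}>0 .
\]
This can happen for at most $M(1)/\delta$ of the times $T=1,2,4,\dots$. Since $M$ is nonincreasing, $M(t)\le\epsilon$ for $t\ge2^{1+M(1)/\delta}$. This proves \eqref{eta}. If $\gamma>0$, the choice of $R$, and hence the speed of convergence in \eqref{eta}, depends only on the quantities listed in the theorem.

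\medskip\noindent{\bf Decay of the temperature.} By \eqref{duh} and \eqref{rhoq}, for all $n\ge3$ and $t\ge2$,
\begin{equation}\label{M}
M(t)\le\|E(t)|b|\|_1+Ct^{-1/2}+C\int_1^t(t-s)^{-1/2}s^{-1/2}\eta(s)M(s/2)\,ds .
\end{equation}
The first term on the right is at most $t^{-\gamma/2}\|x_n^\gamma b\|_1$. Let $\beta=\gamma/2$ if $\gamma<1$ and $\beta=3/8$ if $\gamma=1$. Since $\beta<1/2$,
\[
\int_0^t(t-s)^{-1/2}s^{-1/2-\beta}ds=C_\beta t^{-\beta}.
\]
Put $N(t)=\sup_{1/2\le s\le t}s^\beta M(s)$. Splitting the integral in \eqref{M} at a time $T_0\geq1$, we get
\[
N(t)\le C(T_0)+C\Big(\sup_{s\ge T_0}\eta(s)\Big)N(t).
\]
By \eqref{eta} the last term can be absorbed for large $T_0$. Thus $M(t)\le Ct^{-\beta}$ for $t\ge1/2$. (For $\gamma=0$ we simply have $M\le\|b\|_1$.)

If $\gamma<1$, this is the required bound. Moreover $\|E(t)|b|\|_1=o(t^{-\gamma/2})$ by \eqref{heat} and dominated convergence. Inserting $M\le Ct^{-\gamma/2}$ and \eqref{eta} into \eqref{M} then gives $M(t)=o(t^{-\gamma/2})$.

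If $\gamma=1$, then \eqref{rhoq} gives $\|\rho(t)\|_2\le C(1+t)^{-9/8}$. Hence $\|u\|_2\le C$ by \eqref{ubound}, and \eqref{duh} gives
\[
M(t)\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}(1+s)^{-9/8}ds\le Ct^{-1/2}.
\]
In both cases the claims on $\theta$ follow from \eqref{rhoq}.

\medskip\noindent{\bf Decay of the velocity.} We now have $\|\theta(t)\|_2\le C(1+t)^{-3/4-\gamma/2}$, so \eqref{ubound} gives
\begin{equation}\label{e}
e(t)\le C(1+t)^{\frac{1-\gamma}4}.
\end{equation}
If $\gamma<1$, then $\|\theta(t)\|_2=o(t^{-3/4-\gamma/4})$, and so $e(t)=o(t^{(1-\gamma)/4})$. Use Lemma \ref{split} with $\mu=0$ and
\[
\sigma=\frac n4+\frac\gamma2-1=\frac{n-2}4-\frac{1-\gamma}2 .
\]
By \eqref{th} and \eqref{e}, each of the four terms of $h$ is at most $Ct^{-\sigma}$ for $t\ge1$, and is $o(t^{-\sigma})$ if $\gamma<1$. This proves \eqref{vel} and its refinement for $t\ge2$. For $t\le2$ use \eqref{ubound}. \hfill$\Box$

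\section{Asymptotic profiles and lower bounds}

Let $n\ge2$, $b\in L^2$ and $x_nb\in L^1$. Letting $L\to\infty$ in \eqref{zeta}, first with $f=|b|$ and then with $f=b$, we find that $x_n\theta(t)\in L^1$ and
\begin{equation}\label{moment}
m(t):=\int x_n\theta(t)\,dx=\int x_nb\,dx+\int_0^t(\theta,u_n)\,ds .
\end{equation}
The last integral is the work of the buoyancy force, which also appears in \eqref{EI}. Hence
\begin{equation}\label{Q}
m(t)\ge Q(t)+\frac12\|u(t)\|_2^2,\qquad Q(t):=\int x_nb\,dx-\frac12\|a\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds,
\end{equation}
with equality if $u$ satisfies the energy equality.

We also need the following facts, which come from $\partial_{y_n}K_t(x,0)=\Theta(x,t)$, the mean value theorem and scaling:
\begin{equation}\label{kernel}
\sqrt t\,\|K_t(\cdot,y)-y_n\Theta(t)\|_1\le Cy_n,\qquad\lim_{t\to\infty}\sqrt t\,\|K_t(\cdot,y)-y_n\Theta(t)\|_1=0 .
\end{equation}

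\noindent{\bf Proof of Theorem \ref{T2}.}
By Theorem \ref{T1}, $\|u\|_2\|\theta\|_2\le C(1+t)^{-(n+2)/4}$. This is integrable, so $m(t)$ has a limit $m$.

\medskip\noindent{\bf Profile of the temperature.} Fix $T\ge1$. For $t\ge2T$, \eqref{duh} gives
\[
\|\theta(t)-E(t-T)\theta(T)\|_1\le Ct^{-1/2}T^{-\frac{n-2}4}+Ct^{-n/4}.
\]
By \eqref{kernel} and dominated convergence, $\|E(t-T)\theta(T)-m(T)\Theta(t-T)\|_1=o(t^{-1/2})$. Also $\|\Theta(t-T)-\Theta(t)\|_1=O(t^{-3/2})$. Therefore
\[
\limsup_{t\to\infty}\sqrt t\,\|\theta(t)-m\Theta(t)\|_1\le CT^{-\frac{n-2}4}+C|m(T)-m| .
\]
Letting $T\to\infty$ proves \eqref{pth} for $q=1$. Interpolation with \eqref{th} for $q=\infty$ gives the other cases.

\medskip\noindent{\bf Profile of the velocity.} Lemma \ref{split} with $\mu=0$ gave
\[
e(t)\le\|e^{-tA}a\|_2+Ct^{-(n-2)/4}\qquad(t\ge2),
\]
so $e(t)\to0$. Now take $\mu=m$ in that lemma. By \eqref{pth} with $q=1,2$, we have $h(t)=o(t^{-(n-2)/4})$, and \eqref{pu} follows. If $a\in L^{n/(n-1)}$, then $\|e^{-tA}a\|_2=o(t^{-(n-2)/4})$ by Lemma \ref{stokes} and the density of $C^\infty_{0,\sigma}$ in $L^{n/(n-1)}_\sigma$. This gives the limit of $t^{(n-2)/4}\|u(t)\|_2$.

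\medskip\noindent{\bf Case (i).} Here $|m(T)|=\int x_nS(T,0)|b|\,dx$. Choose a bounded $f\not\equiv0$ with bounded support and $0\le f\le|b|$. Put $g(t)=E(t)f$. For $y$ in the support of $f$, $t\ge1$ and $k=0,1$, we have $|\nabla_x^kK_t(x,y)|\le Ct^{-(k+1)/2}G_{2t}(x)$. Together with the usual bounds for $t\le1$, this gives
\[
\|x_ng(t)\|_\infty\le C(1+t)^{-n/2},\qquad\|x_n\nabla g(t)\|_2\le Ct^{-1/2}(1+t)^{-n/4}.
\]
Since $n\ge3$ and $\|u\|_2\le C$,
\[
D_0:=\int_0^\infty\!\!\int x_n\Big(\frac14|u|^2g+|u|\,|\nabla g|\Big)dx\,dt<\infty .
\]
Apply Lemma \ref{key} on $[0,T]$ with $c=0$ and $\chi=\zeta_L$. Then $\psi\le x_n$, so $D\le D_0$. As $L\to\infty$, $I\to I_0=\int x_nf\,dx>0$. Hence $|m(T)|\ge I_0e^{-D_0/I_0}$ for all $T$, and $m\ne0$.

\medskip\noindent{\bf Case (ii).} By \eqref{Q}, $m\ge\int_0^\infty\|\nabla u\|_2^2\,dt$. If $m=0$, then $u=0$. In that case $\theta e_n$ is a gradient, so $\theta$ does not depend on $x'$. As $\theta(t)\in L^2$, we get $\theta=0$ and $b=0$, which is excluded. \hfill$\Box$

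\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
(a) By \eqref{ubound}, $\|u\|_2\le C$. Then \eqref{duh} gives $\|\theta(t)-E(t)b\|_1\le Ct^{-1/2}$. For large $t$,
\[
\sqrt t\int_{|x|<\sqrt t}E(t)b\,dx\le Ct^{\frac{n+2}4}\|\theta(t)\|_2+C\le C .
\]
By \eqref{kernel}, $\sqrt t\int_{|x|<\sqrt t}K_t(x,y)\,dx\to c_ny_n$ with $c_n>0$. Fatou's lemma gives $\int y_nb\,dy<\infty$.

(b) Take $b=e^{-|x'|^2}(1+x_n)^{-1-\kappa}$. Theorem \ref{T1} applies with any exponent $\gamma_1<\kappa$. Choose $\gamma_1\in(2\kappa/3,\kappa)$. By \eqref{th} and \eqref{e}, $\|u\|_2\|\theta\|_2\le C(1+t)^{-1/2-3\gamma_1/4}$. Hence \eqref{duh} gives
\[
\|\theta(t)-E(t)b\|_1=o(t^{-\kappa/2}).
\]
Put $\theta_R=R^{n+\kappa}\theta(Rx,R^2t)$ and $u_R=R^{n+\kappa-2}u(Rx,R^2t)$. The rescaled datum is
\[
R^{n-1}e^{-R^2|x'|^2}(R^{-1}+x_n)^{-1-\kappa}.
\]
Since $\kappa<1$ and $K_t(x,y)=O(y_n)$, it follows that as $R\to\infty$
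\[
\theta_R\longrightarrow\theta_\infty(x,t)=\pi^{\frac{n-1}2}\int_0^\infty K_t(x,(0,y_n))\,y_n^{-1-\kappa}dy_n
\]
in $L^1_{\rm loc}$, uniformly for $1\le t\le2$. The limit is positive and Gaussian in $x'$. As $\|\theta_R(1)\|_2=R^{n/2+\kappa}\|\theta(R^2)\|_2$, the first claim follows.

If the second claim failed, $u_R$ would tend to zero in $L^\infty(1,2;L^2)$. In the weak form of
\[
\partial_tu_R-\Delta u_R+R^{3-n-\kappa}\dv(u_R\otimes u_R)+\nabla p_R=\theta_Re_n
\]
all terms on the left would then tend to zero. So $\theta_\infty e_n$ would be a gradient, which is impossible because $\theta_\infty$ depends on $x'$. \hfill$\Box$

\section{The half plane and the whole space}

\noindent{\bf Proof of Theorem \ref{T4}.}
In two dimensions the weak solution is unique and satisfies the energy equalities for $u$ and $\theta$, by Ladyzhenskaya's inequality. Also $\theta\ge0$. Suppose that $\|u(t)\|_2\le K$ for all $t$. Constants below may depend on $K$ and on the data. The function $Q$ is nondecreasing, $Q(0)>0$, and equality holds in \eqref{Q}. Thus
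\begin{equation}\label{mQ}
Q(t)\le m(t)\le CQ(t).
\end{equation}

\noindent{\bf Bounds for the temperature.} For $f\in H^1_0$ and $\tau>0$,
\[
\|f\|_2\le\|E(\tau)f\|_2+\|f-E(\tau)f\|_2\le C\tau^{-1}\|x_2f\|_1+\tau^{1/2}\|\nabla f\|_2 .
\]
Optimizing in $\tau$ gives $\|f\|_2^3\le C\|x_2f\|_1\|\nabla f\|_2^2$. So on $(0,t)$ we have $\frac d{ds}\|\theta\|_2^2\le-c\|\theta\|_2^3/Q(t)$. Integrate this inequality, and then use \eqref{nash}, \eqref{heat} and \eqref{duh} on $[t/2,t]$. We get
\begin{equation}\label{2d}
\|\theta(t)\|_2\le CQ(t)t^{-1},\qquad\|\theta(t)\|_\infty\le CQ(t)t^{-3/2},\qquad\|\theta(t)\|_1\le CQ(t)t^{-1/2}.
\end{equation}
By \eqref{moment} and \eqref{mQ}, $Q(t)\le CQ(T)+C\int_T^tQ(s)s^{-1}ds$ for $t\ge T$. Gronwall's lemma gives
\begin{equation}\label{double}
Q(2T)\le CQ(T).
\end{equation}

The weight $\omega=|x|^2/(1+|x|^2/L)$ satisfies $\Delta\omega\le4$ and $|\nabla\omega|\le2\omega^{1/2}$. For $Y(t)=\int\omega\theta(t)\,dx$ we have
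\[
Y(t)\le\||x|^2b\|_1+\int_0^t\big(4\|\theta\|_1+2K\|\theta\|_\infty^{1/2}Y^{1/2}\big)ds .
\]
For smooth drifts this follows by integration by parts, since $\theta\ge0$ gives the boundary term a favorable sign. It passes to the limit by \eqref{stab}. By \eqref{2d}, for $t\ge1$ the quantity $\bar Y=\sup_{[0,t]}Y$ satisfies
\[
\bar Y\le CQ(t)t^{1/2}+CQ(t)^{1/2}t^{1/4}\bar Y^{1/2}.
\]
Letting $L\to\infty$, we obtain
\begin{equation}\label{second}
\int|x|^2\theta(t)\,dx\le CQ(t)t^{1/2}\qquad(t\ge1).
\end{equation}

\noindent{\bf A lower bound for the dissipation.} For $T\ge1$, the pair $\tilde u=T^{1/2}u(\sqrt Tx,Tt)$, $\tilde\theta=T^{3/2}\theta(\sqrt Tx,Tt)$ solves the same system, and $\|\tilde u\|_2\le K$. Put $q=Q(T)$. By \eqref{mQ}--\eqref{second} there is $L\ge1$, independent of $T$, such that for $1\le t\le2$
\[
\int x_2\tilde\theta\,dx\ge q,\qquad\int(1+|x|^2)\tilde\theta\,dx\le\frac{Lq}4 .
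\]
Each of the regions $x_2<1/L$ and $|x|>L$ contributes at most $q/4$ to the first integral. So $\int_B\tilde\theta\,dx\ge q/(2L)$, where $B=\{|x|\le L,\ x_2\ge1/L\}$.

Choose $\alpha_1\in C_0^\infty(\R)$ with $|\alpha_1'|\le1$ and $\alpha_1'=1$ on $[-L,L]$. Choose $\alpha_2\in C_0^\infty(0,\infty)$ with $0\le\alpha_2\le1$ and $\alpha_2=1$ on $[1/L,L]$. The field
\[
\varphi=\big(-\alpha_1(x_1)\alpha_2'(x_2),\ \alpha_1'(x_1)\alpha_2(x_2)\big)
\]
belongs to $C^\infty_{0,\sigma}$. Its second component equals $1$ on $B$, is nonnegative for $|x|\le L$, and is at least $-1$ everywhere. Hence
\[
\int\tilde\theta\varphi_2\,dx\ge\frac q{2L}-\frac1{L^2}\cdot\frac{Lq}4=\frac q{4L}.
\]
Test the equation for $\tilde u$ with $\xi(t)\varphi(x)$, where $0\le\xi\in C_0^\infty(1,2)$ and $\int\xi=1$. Poincar\'e's inequality in a strip along the wall gives
\[
\frac q{4L}\le\int_1^2\big[-\xi'(\tilde u,\varphi)+\xi(\nabla\tilde u,\nabla\varphi)+\xi(\tilde u\cdot\nabla\tilde u,\varphi)\big]dt\le C\Big(\int_1^2\|\nabla\tilde u\|_2^2\,dt\Big)^{1/2}.
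\]
The last integral equals $Q(2T)-Q(T)$. We have proved that
\[
Q(2T)-Q(T)\ge cQ(T)^2\qquad\text{for all }T\ge1 .
\]
With \eqref{double}, this shows that $Q$ is bounded. But it also gives $Q(2^i)\ge c\,i\,Q(0)^2$ for all $i\ge1$, a contradiction. \hfill$\Box$

\begin{remark}
The sign of $b$ matters. If $n=2$, $b\le0$ and $x_2b\in L^1$, then \eqref{Q} gives $\|u(t)\|_2^2\le\|a\|_2^2+2\|x_2b\|_1$.
\end{remark}

\noindent{\bf Proof of Theorem \ref{T5}.}
In $\R^3$ both $E(t)$ and $e^{-tA}$ are replaced by $e^{t\Delta}$. Lemmas \ref{stokes}--\ref{key}, inequality \eqref{ubound}, and Lemma \ref{split} with $\mu=0$ hold with the same proofs, and $S$ preserves integrals. Put $\rho=S(t,0)|b|$ as before, but now let $M(t)=\|\theta(t)\|_1$. This function is nonincreasing, and \eqref{first} holds. Testing \eqref{duhamel} for $\rho$ with $\min(|x|,L)$ and letting $L\to\infty$ gives
\[
\int|x|\,|\theta(T)|\,dx\le\int|x|\rho(T)\,dx\le C\sqrt T\qquad(T\ge1).
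\]

We claim that $M(t)\to0$. Suppose that $T\ge1$ and $M(T)>\epsilon$. Since $\int\theta(T)\,dx=0$, the positive and negative parts $f_\pm$ of $\theta(T)$ both have mass greater than $\epsilon/2$. Each of them has mass at least $\epsilon/4$ in the ball $|x|\le R\sqrt T$, where $R=4C/\epsilon$. Hence $e^{T\Delta}f_\pm\ge c_\epsilon T^{-3/2}$ for $|x|\le\sqrt T$.

Let $g_\pm=S(2T,T)f_\pm$. Exchanging the signs if necessary, we may assume that $B=\{g_+\le g_-\}$ covers half of the ball $|x|\le\sqrt T$. Apply Lemma \ref{key} on $[T,2T]$ with $f=f_+$, $c=0$ and $\chi=1_B$. Then $I\ge c_\epsilon$, and $D\le C_1$ as in \eqref{scale}. Therefore
\[
M(T)-M(2T)=2\int\min(g_+,g_-)\,dx\ge2\int_Bg_+\,dx\ge2c_\epsilon e^{-C_1/c_\epsilon}.
\]
This can happen at only finitely many dyadic times, which proves the claim.

Now \eqref{rhoq} holds with $\theta$ in place of $\rho$, and \eqref{eta} follows. Inequality \eqref{M} holds with first term $\|e^{t\Delta}b\|_1$, which is at most $Ct^{-1/2}\||x|b\|_1$ because $\int b\,dx=0$. The last two steps of the proof of Theorem \ref{T1}, with $n=3$, $\gamma=1$ and $\theta$ in place of $\rho$, give the stated bounds. \hfill$\Box$

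\end{document}
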